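\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vir}{\mathit{Vir}}
\newcommand{\Wone}{W_{\geq -1}}
\newcommand{\Dx}{\mathrm{Dx}}
\DeclareMathOperator{\Ua}{U}
\DeclareMathOperator{\Sa}{S}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Pprim}{P.Prim}
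\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frac}{Frac}

\title{The Dixmier map for the Witt and Virasoro algebras via generic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be the Witt algebra or the Virasoro algebra. Pham attached to each $\chi\in\g^*$ a representation of $\g$, and proved that its annihilator in $\Ua(\g)$ is primitive and depends only on the Poisson core of $\chi$. We give a short proof of this theorem. A local function $\chi$ can be replaced by a generic point of its formal coadjoint orbit without changing the annihilator, and this generic point is determined by the Poisson core. Primitivity holds because the representation has finite length and a completely prime annihilator. The proof uses no classification of orbits, no orbit homomorphisms, and no part of the orbit method for finite-dimensional Lie algebras.
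\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kirillov's orbit method \cite{Kir} predicts that representations of a Lie algebra $\g$ are governed by coadjoint orbits. When $\g$ is finite-dimensional and solvable, the prediction is a theorem about ideals. Inducing from a polarization of $\chi\in\g^*$ and taking the annihilator defines the \emph{Dixmier map} $\g^*\to\Prim\Ua(\g)$, whose fibres are the coadjoint orbits \cite{BGR, Dix}. Orbits can be described without a group. The \emph{Poisson core} $P(\chi)$ is the largest Poisson ideal of $\Sa(\g)$ that vanishes at $\chi$, and two functions lie in the same orbit exactly when their cores agree \cite{BG, Goo}. So it makes sense to ask for a Dixmier map on the set $\Pprim\Sa(\g)$ of Poisson cores even if $\g$ has no adjoint group.

Let $\kk$ be an uncountable algebraically closed field of characteristic $0$. We consider the \emph{Witt algebra} $W=\kk[t,t^{-1}]\del$, its subalgebra $\Wone=\kk[t]\del$, and its central extension, the \emph{Virasoro algebra} $\Vir$. Petukhov and Sierra \cite{PS} classified the Poisson cores for these Lie algebras. The nontrivial ones belong to the \emph{local functions}, which are the finite linear combinations of the functionals $a\del\mapsto a^{(j)}(x)$. Pham \cite{Pha25} then constructed the Dixmier map. For local $\chi$ he uses a module $M'_\chi$ induced, with the usual twist, from a canonical polarization. We recall $M'_\chi$ in Section~\ref{sec:rep}, and write $Q_\chi=\Ann_{\Ua(\g)}M'_\chi$. The purpose of this paper is to give a simpler proof of his main theorem \cite[Theorem~1.1]{Pha25}.

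\begin{theorem}[Theorem~\ref{thm:dixmier}]\label{thm:main}
Let $\g$ be $W$ or $\Vir$. For every $\chi\in\g^*$ the annihilator $Q_\chi$ of $M'_\chi$ is a primitive ideal. The map
\[
\Dx^\g:\g^*\to\Prim\Ua(\g),\qquad \chi\mapsto Q_\chi,
\]
factors through $\chi\mapsto P(\chi)$, and so induces a map $\widetilde{\Dx}^\g:\Pprim\Sa(\g)\to\Prim\Ua(\g)$.
\end{theorem}

For functions that are not local we quote, as \cite{Pha25} does, the known annihilators of Verma modules (Theorem~\ref{thm:verma}). The substance of Theorem~\ref{thm:main} concerns local functions, and here we use only textbook algebra. We obtain the following more precise statement, which is also due to Pham.

\begin{theorem}[Theorems~\ref{thm:primitive} and~\ref{thm:core}, and Subsection~\ref{subsec:dixmier}]\label{thm:local}
Let $\g$ be $\Wone$, $W$ or $\Vir$, and let $\chi$ be a local function on $\g$.
\begin{enumerate}
\item The ideal $Q_\chi$ is completely prime and primitive.
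\item The module $M'_\chi$ is simple if and only if no one-point component of $\chi$ has the form $a\del\mapsto\alpha a(x)+\frac12a'(x)$.
\item If $\eta\in\g^*$ and $P(\eta)=P(\chi)$, then $\eta$ is local and $Q_\eta=Q_\chi$.
\end{enumerate}
\end{theorem}

The proof of (3) in \cite{Pha25} passes through finite-dimensional solvable Lie algebras $\g_{\mathbf n}$. It constructs \emph{orbit homomorphisms} from $\Ua(W)$ to the tensor product of a localized Weyl algebra with $\Ua(\g_{\mathbf n})$, and shows that $Q_\chi$ is the preimage of a primitive ideal. It then computes the adjoint group of $\g_{\mathbf n}$ and its coadjoint orbits, matches these with the classification in \cite{PS}, and applies the solvable orbit method.

We replace all of these steps by one observation. Move $\chi$ by a product $E$ of formal exponentials of vector fields, with independent parameters $\eps=(\eps_1,\dots,\eps_N)$. The result is a local function $\xi$ with values in $\kk[[\eps]]$. The polynomials vanishing at $\xi$ form exactly the ideal $P(\chi)$, so $\xi$ is a generic point of the orbit. The module of $\xi$ is generated by the vector $E^{-1}1_\chi$ in $M'_\chi[[\eps]]$, so $Q_\xi=Q_\chi$. Two functions with the same core have the same generic point after a field extension, and (3) follows.

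The proof of (1) is also shorter. A module of finite length with prime annihilator has a composition factor with the same annihilator. We therefore do not need the comparison of annihilators of tensor density modules from \cite{CM}, on which \cite{Pha25} relies when $M'_\chi$ is not simple. Simplicity has to be checked only for one-point functions, and only one PBW variable at a time.

Several ingredients are not new. The modules $M'_\chi$, their tensor decomposition and their simplicity were studied by Ondrus and Wiesner \cite{OW}. The construction of primitive ideals from local functions is credited in \cite{Pha26} also to Ushirobira \cite{Ush}. Our degree-lowering argument is of a kind familiar from \cite{Rud, MZ}, and the use of vector fields vanishing to high order to separate points appears in \cite{Pha25}. Proposition~\ref{prop:cprime} adapts Conze's proof \cite{Con} that ideals induced from characters are completely prime, which rests on realizing coinduced modules by differential operators \cite{Bla}. Studying stable ideals through formal exponentials is a standard device (compare \cite[3.3.2]{Dix}), and changes of local coordinate are the basis of the classification in \cite{PS}. As far as we know, the use of a generic point to prove that the Dixmier map of these algebras is well defined is new. We do not reprove the further results of \cite{Pha25} on orbit homomorphisms, other polarizations and inclusions of annihilators, which Theorems~\ref{thm:main} and~\ref{thm:local} do not require.

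Section~\ref{sec:background} fixes notation and Section~\ref{sec:rep} defines the representations. Section~\ref{sec:primitive} proves parts (1) and (2) of Theorem~\ref{thm:local}. Section~\ref{sec:dixmier} proves part (3), without using Section~\ref{sec:primitive}, and then deduces Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}

Let $A$ be $\kk[t]$ or $\kk[t,t^{-1}]$, and let $\del=d/dt$. Unless $\Vir$ is mentioned, $\g$ denotes the Lie algebra $A\del$, with bracket $[a\del,b\del]=(ab'-a'b)\del$. Thus $\g$ is $\Wone$ or $W$. The Virasoro algebra is $W\oplus\kk z$, where $z$ is central and the bracket has the extra term $\mathrm{Res}_0(a'b''-a''b')z$. We write $\Gamma:\Vir\to W$ for the projection, and also for the maps it induces on symmetric and enveloping algebras.

For a commutative $\kk$-algebra $R$ put $A_R=R\otimes A$ and $\g_R=R\otimes\g$. Let $w_j=t^{j-1}\del$ for $j\geq1$. If $f\in R[t]$ is monic of degree $d$, and $f(0)$ is a unit in case $\g=W$, then
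\begin{equation}\label{eq:complement}
\g_R=f\g_R\oplus Rw_1\oplus\dots\oplus Rw_d.
\end{equation}

\subsection{Poisson cores}
Here $\g$ may also be $\Vir$. A linear map $\chi$ from $\g$ to a field $F\supseteq\kk$ extends to an algebra homomorphism $\ev_\chi:\Sa(\g)\to F$. For $\chi\in\g^*$ let $\m_\chi=\ker\ev_\chi$. Since $\kk$ is uncountable, these are all the maximal ideals of $\Sa(\g)$ \cite[Corollary~9.1.8]{MR}.

The adjoint action of $\g$ extends to an action on $\Sa(\g)$ by derivations, written $u\cdot s$ for $u\in\Ua(\g)$. An ideal is \emph{Poisson} if it is stable under this action. The \emph{Poisson core} $P(\chi)$ is the largest Poisson ideal in $\m_\chi$, and $\Pprim\Sa(\g)=\{P(\chi)\mid\chi\in\g^*\}$. A stable subspace generates a stable ideal, so $P(\chi)$ is also the largest stable subspace of $\m_\chi$. That is,
\begin{equation}\label{eq:core}
P(\chi)=\{s\in\Sa(\g)\mid \ev_\chi(u\cdot s)=0\text{ for all }u\in\Ua(\g)\}.
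\end{equation}

\subsection{Formal exponentials}
\begin{notation}\label{not:E}
Given $N\in\NN$ and a vector space $V$, let $V[[\eps]]$ be the space of formal power series in $\eps_1,\dots,\eps_N$ with coefficients in $V$. Linear maps are extended to power series coefficientwise. For $\nu\in\NN^N$ let $w^\nu=w_1^{\nu_1}\cdots w_N^{\nu_N}$, and put
\[
E_N=\exp(\eps_1w_1)\cdots\exp(\eps_Nw_N)=\sum_{\nu\in\NN^N}\frac{\eps^\nu}{\nu!}\,w^\nu\ \in\ \Ua(\g)[[\eps]].
\]
\end{notation}

If $V$ is a $\g$-module, then $E_N$ acts invertibly and $\kk[[\eps]]$-linearly on $V[[\eps]]$. If $V$ is an algebra on which $\g$ acts by derivations, such as $A$ or $\Sa(\g)$, then $E_N$ acts by an algebra automorphism. For the adjoint module, $E_N\cdot w=E_NwE_N^{-1}$.

\subsection{Verma modules}
The following result, which \cite{IS} attributes to Wallach, is used only for functions that are not local.

\begin{theorem}[{\cite[Theorem~1.4]{IS}}]\label{thm:verma}
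Let $\kappa\in\kk$. The annihilator in $\Ua(\Vir)$ of any Verma module on which $z$ acts by $\kappa$ is $(z-\kappa)$, and this ideal is primitive.
\end{theorem}

\section{Local functions and their representations}\label{sec:rep}

We recall the construction of \cite{Pha25}, allowing the functions to take values in an extension of $\kk$.

\begin{definition}\label{def:local}
Let $F\supseteq\kk$ be a field. A linear map $\chi:\g\to F$ is a \emph{local function with values in $F$} if
\begin{equation}\label{eq:local}
\chi(a\del)=\sum_{i=1}^{\ell}\sum_{j=0}^{n_i}\alpha_{ij}\,a^{(j)}(x_i),
\end{equation}
where $\ell\geq0$, the points $x_i\in F$ are distinct (and nonzero if $\g=W$), $\alpha_{ij}\in F$, and $\alpha_{i,n_i}\neq0$. The $i$th summand $\chi_i$ is the \emph{one-point component} of $\chi$ at $x_i$, and $n_i$ is its \emph{order}. When no field is specified, $F=\kk$.
\end{definition}

We extend $\chi$ to $\g_F$ by $F$-linearity. By the Chinese remainder theorem the functionals $a\mapsto a^{(j)}(x)$ are linearly independent, so $\chi$ determines the data in \eqref{eq:local} up to reordering. Put $m_i=\lfloor n_i/2\rfloor$ and
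\begin{equation}\label{eq:pol}
f_\chi=\prod_{i=1}^\ell(t-x_i)^{m_i+1},\qquad \p_\chi=f_\chi\g_F,\qquad
\lambda_\chi(a\del)=\chi(a\del)-\frac12\sum_{i=1}^\ell a'(x_i)\quad(a\del\in\p_\chi).
\end{equation}
Both $\chi$ and $\lambda_\chi$ vanish on $f_\chi^2\g_F$. Since $[fa\del,fb\del]=f^2[a\del,b\del]$, it follows that $\p_\chi$ is a subalgebra and $\lambda_\chi$ is a character of it.

The subalgebra $\p_\chi$ is the canonical polarization of \cite{Pha25}, and $\lambda_\chi$ is the twisted character $\chi+\frac12\tr\ad_{\g_F/\p_\chi}$ used there. Indeed, $a\del\in\p_\chi$ acts on $\g_F/\p_\chi\cong A_F/(f_\chi)$ as multiplication by $-a'$. The trace is $-\sum_i(m_i+1)a'(x_i)$, and $a'(x_i)=0$ whenever $m_i>0$.

\begin{definition}\label{def:rep}
For a local function $\chi$ with values in $F$, let
\[
M'_\chi=\Ua(\g_F)\otimes_{\Ua(\p_\chi)}F1_\chi,\qquad Q_\chi=\Ann_{\Ua(\g)}M'_\chi,
\]
where the first two enveloping algebras are taken over $F$, and $\p_\chi$ acts on $1_\chi$ by $\lambda_\chi$.

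A local function on $\Vir$ is the pullback along $\Gamma$ of a local function $\bar\chi\in W^*$, and its module is the pullback of $M'_{\bar\chi}$. If $\chi\in\Vir^*$ is not local, let $M'_\chi$ be the Verma module of highest weight $0$ on which $z$ acts by $\chi(z)$. If $\chi\in W^*$ is not local, take this Verma module with $z$ acting by $0$. In each case $Q_\chi$ is the annihilator of $M'_\chi$.
\end{definition}

For local $\chi$, the PBW theorem and \eqref{eq:complement} show that the vectors $w^\nu1_\chi$, with $\nu\in\NN^d$ and $d=\deg f_\chi$, form an $F$-basis of $M'_\chi$.

\begin{remark}\label{rem:extension}
The ideal $Q_\chi$ lies in $\Ua(\g)$ whatever $F$ is, and it does not change when $F$ is embedded in a larger field $F'$. Indeed, $M'_\chi$ is then replaced by $F'\otimes_FM'_\chi$, which as a $\g$-module is a direct sum of copies of $M'_\chi$.
\end{remark}

\section{The annihilators are primitive}\label{sec:primitive}

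In this section $\chi\in\g^*$ is local. We show that $Q_\chi$ is completely prime and that $M'_\chi$ has finite length.

\subsection{Complete primeness}

\begin{proposition}\label{prop:cprime}
The ring $\Ua(\g)/Q_\chi$ is a domain.
\end{proposition}

\begin{proof}
Use Notation~\ref{not:E} with $N=\deg f_\chi$, and let $E=E_N$ and $R=\kk[[\eps]]$. The coefficients of $\Omega=E1_\chi\in M'_\chi[[\eps]]$ form a basis of $M'_\chi$. So $Q_\chi=\{u\in\Ua(\g)\mid u\Omega=0\}$.

Let $\mathcal D$ be the ring of differential operators generated by $R$ and the $\delta_j=\del/\del\eps_j$. It is a domain, since its associated graded ring is a polynomial ring over $R$. It acts on $M'_\chi[[\eps]]$ and commutes with $\Ua(\g)$. If $D\in\mathcal D$ and $D\Omega=0$, then taking coordinates in the above basis gives $D(\eps^\nu)=0$ for all $\nu$, and so $D=0$.

The series $\theta_j=E^{-1}\delta_j(E)$ is the conjugate of $w_j$ by a product of exponentials. It therefore lies in $\g[[\eps]]$ and has constant term $w_j$. Hence the $\theta_j$ give an $R$-basis of $(\g/\p_\chi)[[\eps]]$. For $w\in\g$, write $E^{-1}wE=\sum_jh_j\theta_j+p$ with $h_j\in R$ and $p\in\p_\chi[[\eps]]$. Then
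\[
w\Omega=E\Bigl(\sum_jh_j\theta_j+p\Bigr)1_\chi=\Bigl(\sum_jh_j\delta_j+\lambda_\chi(p)\Bigr)\Omega\ \in\ \mathcal D\Omega.
\]
As the two actions commute, for every $u\in\Ua(\g)$ there is a unique $D_u\in\mathcal D$ with $u\Omega=D_u\Omega$, and $D_{uu'}=D_{u'}D_u$. Thus $u\mapsto D_u$ is an antihomomorphism to a domain, with kernel $Q_\chi$.
\end{proof}

\subsection{Composition factors}

Call a one-point function \emph{exceptional} if it has the form $a\del\mapsto\alpha a(x)+\frac12a'(x)$.

\begin{proposition}\label{prop:onepoint}
Let $\chi(a\del)=\sum_{j=0}^n\alpha_ja^{(j)}(x)$ with $\alpha_n\neq0$. Then $M'_\chi$ has length two if $\chi$ is exceptional, and is simple otherwise.
\end{proposition}

\begin{proof}
For $i\geq-1$ let $e_i=(t-x)^{i+1}\del$ and $\g_i=(t-x)^{i+1}\g$. Then $[e_i,e_j]=(j-i)e_{i+j}$, and $[\g_i,\g_j]\subseteq\g_{i+j}$ for $i,j\geq0$. Put $m=\lfloor n/2\rfloor$, $r=\max(n-1,0)$ and $\lambda=\lambda_\chi$. We have $\p_\chi=\g_m$, $\lambda(\g_{r+1})=0$ and $r+1\geq2m$. The scalar $c=\lambda(e_r)$ equals $n!\,\alpha_n$ if $n\geq2$, equals $\alpha_1-\frac12$ if $n=1$, and equals $-\frac12$ if $n=0$. So $c=0$ exactly when $\chi$ is exceptional.

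Suppose that $c\neq0$. For $-1\leq i\leq m$ let $V_i=\Ua(\g_i)1_\chi$. Thus $V_{-1}=M'_\chi$, $V_m=\kk1_\chi$, and $V_i=\bigoplus_{q\geq0}e_i^qV_{i+1}$ for $i<m$. We claim that
\begin{equation}\label{eq:scalar}
\text{for $0\leq i\leq m$, each $y\in\g_{r+1-i}$ acts on $V_i$ by the scalar $\lambda(y)$.}
\end{equation}
The ideal $\g_{r+1}$ of $\g_0$ kills $1_\chi$, hence kills $V_0$. So $y$ commutes with $\g_i$ on $V_0$. Also $y\in\p_\chi$, because $r+1-i\geq m$. This proves \eqref{eq:scalar}.

Let $L$ be a nonzero submodule. We show in turn that $L$ meets $V_0,V_1,\dots,V_m$ nontrivially. This gives $1_\chi\in L$, so that $M'_\chi$ is simple.

\emph{Reaching $V_0$.} The element $e_r$ acts injectively on $V_0$. For $m=0$ it acts by $c$. For $m\geq1$ we have $e_re_0^qv=c(e_0-r)^qv$ for $v\in V_1$, by \eqref{eq:scalar}. Now let $v\in V_0$. From $[e_k,e_{-1}]=-(k+1)e_{k-1}$ and induction on $j$,
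\[
e_ke_{-1}^jv=0\quad(k>r+j),\qquad e_{r+j}e_{-1}^jv=(-1)^j\frac{(r+j+1)!}{(r+1)!}\,e_rv.
\]
So if $\sum_{j\leq q}e_{-1}^jv_j\in L$ with $v_j\in V_0$ and $v_q\neq0$, applying $e_{r+q}$ gives a nonzero element of $L\cap V_0$.

\emph{From $V_i$ to $V_{i+1}$, for $0\leq i<m$.} By \eqref{eq:scalar}, $Y=e_{r-i}-\lambda(e_{r-i})$ kills $V_{i+1}$, and $[Y,e_i]=(2i-r)e_r$ acts on $V_{i+1}$ by the nonzero scalar $(2i-r)c$. The higher commutators of $Y$ with $e_i$ lie in $\g_r\subseteq\g_{i+1}$, so they preserve $V_{i+1}$. Hence, for $v\in V_{i+1}$ and $q\geq1$,
\[
Ye_i^qv\in q(2i-r)c\;e_i^{q-1}v+\sum_{j<q-1}e_i^jV_{i+1}.
\]
Thus $Y$ lowers any positive degree in $e_i$ by exactly one. A suitable power of $Y$ takes a nonzero element of $L\cap V_i$ to a nonzero element of $L\cap V_{i+1}$.

Finally suppose that $c=0$. Then $\p_\chi=\g_0$, $\lambda=0$, and $M'_\chi$ has basis $\{e_{-1}^q1_\chi\}$. For $a\del\in\g_0$ we have
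\[
(a\del)e_{-1}1_\chi=-(a'\del)1_\chi=-a'(x)\,e_{-1}1_\chi.
\]
So $e_{-1}1_\chi$ generates a submodule of codimension one, isomorphic to $M'_\eta$ for $\eta(a\del)=-\frac12a'(x)$. This submodule is simple by the first case.
\end{proof}

Say that a $\g$-module is \emph{supported at $x$} if each of its vectors is killed by $(t-x)^k\g$ for some $k$. If $(t-x)^k\g$ kills $v$, then $(t-x)^{k+1}\g$ kills $\g v$. Hence the module of a one-point function at $x$ is supported at $x$, and so are its subquotients.

\begin{lemma}\label{lem:tensor}
\begin{enumerate}
\item If $\chi_1,\dots,\chi_\ell$ are the one-point components of $\chi$, then $M'_\chi\cong M'_{\chi_1}\otimes\dots\otimes M'_{\chi_\ell}$.
\item If $V_1,\dots,V_\ell$ are simple $\g$-modules supported at distinct points $x_1,\dots,x_\ell$, then $V_1\otimes\dots\otimes V_\ell$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The subalgebra $\p_\chi=\bigcap_i\p_{\chi_i}$ acts on $1_{\chi_1}\otimes\dots\otimes1_{\chi_\ell}$ by $\sum_i\lambda_{\chi_i}=\lambda_\chi$. The resulting homomorphism from $M'_\chi$ to the tensor product respects the PBW filtrations. Its associated graded map is the map of symmetric algebras induced by $\g/\p_\chi\to\bigoplus_i\g/\p_{\chi_i}$, which is bijective by the Chinese remainder theorem.

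(2) Write a given $v\in\bigotimes_jV_j$ as a sum of pure tensors. Choose $k$ so that, for every $j$, the subalgebra $(t-x_j)^k\g$ kills all their $j$th factors. Given $w\in\g$ and $i$, choose $\tilde w\in\g$ congruent to $w$ modulo $(t-x_i)^k\g$ and to $0$ modulo $(t-x_j)^k\g$ for $j\neq i$. Then $\tilde wv$ is the result of applying $w$ to the $i$th factor alone. So every $\g$-submodule is a $\Ua(\g)^{\otimes\ell}$-submodule. Since $\Ua(\g)$ has countable dimension and $\kk$ is uncountable and algebraically closed, $\End_\g V_i=\kk$ \cite[Corollary~9.1.8]{MR}. By the Jacobson density theorem, $\bigotimes_jV_j$ is simple over $\Ua(\g)^{\otimes\ell}$.
\end{proof}

\begin{theorem}\label{thm:primitive}
The ideal $Q_\chi$ is completely prime and primitive. The module $M'_\chi$ is simple if and only if $\chi$ has no exceptional component.
\end{theorem}

\begin{proof}
Tensor together the composition series from Proposition~\ref{prop:onepoint}. By Lemma~\ref{lem:tensor} this gives a composition series of $M'_\chi$ of length $2^k$, where $k$ is the number of exceptional components. The annihilators of the composition factors contain $Q_\chi$, and their product in a suitable order is contained in $Q_\chi$. By Proposition~\ref{prop:cprime} the ideal $Q_\chi$ is completely prime, so it equals one of them.
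\end{proof}

\section{Generic points and the Dixmier map}\label{sec:dixmier}

\subsection{The generic point of a local function}

\begin{proposition}\label{prop:generic}
Let $\chi\in\g^*$ be local. There are a field $F\supseteq\kk$ and a local function $\xi$ with values in $F$ such that
\[
\ker\ev_\xi=P(\chi)\qquad\text{and}\qquad Q_\xi=Q_\chi.
\]
\end{proposition}

\begin{proof}
Write $\chi$ as in \eqref{eq:local}, and let $f=f_\chi$ and $d=\deg f$. Use Notation~\ref{not:E} with $N=3d$, and put $E=E_N$, $R=\kk[[\eps]]$ and $F=\Frac R$. Define
\[
\xi:\g\to R\subseteq F,\qquad \xi(w)=\chi(EwE^{-1}).
\]

\emph{Step 1: $\ker\ev_\xi=P(\chi)$.} Since $E$ acts on $\Sa(\g)[[\eps]]$ by an algebra automorphism,
\[
\ev_\xi(s)=\ev_\chi(E\cdot s)=\sum_{\nu\in\NN^N}\frac{\eps^\nu}{\nu!}\ev_\chi(w^\nu\cdot s)\qquad(s\in\Sa(\g)).
\]
Let $\h=f^3\g$. Then $[\h,\g]\subseteq f^2\g\subseteq\ker\chi$, so $\ev_\chi(\h\cdot\Sa(\g))=0$ by the Leibniz rule. By \eqref{eq:complement} and the PBW theorem, $\Ua(\g)$ is spanned by $\h\Ua(\g)$ and the $w^\nu$. Hence $\ev_\xi(s)=0$ if and only if $\ev_\chi(u\cdot s)=0$ for all $u\in\Ua(\g)$. Now apply \eqref{eq:core}.

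\emph{Step 2: $\xi$ is local.} Let $\gamma=E\cdot t\in A[[\eps]]$. Its constant term in $\eps$ is $t$, so $\gamma'=d\gamma/dt$ is a unit. As $E$ acts on $A[[\eps]]$ by an $R$-algebra automorphism, $E\cdot a=a(\gamma)$ for $a\in A_R$. Write $E(a\del)E^{-1}=b\del$ with $b\in A[[\eps]]$. Applying both sides to $\gamma=E\cdot t$ gives
\begin{equation}\label{eq:change}
b=a(\gamma)/\gamma'.
\end{equation}
Put $y_i=\gamma(x_i)\in R$. The constant term of $y_i$ is $x_i$, so the $y_i$ are distinct, and are units if $\g=W$. By \eqref{eq:change} and the chain rule,
\[
\xi(a\del)=\sum_{i=1}^\ell\sum_{j=0}^{n_i}\alpha_{ij}\,b^{(j)}(x_i)=\sum_{i=1}^\ell\sum_{j=0}^{n_i}\beta_{ij}\,a^{(j)}(y_i),
\]
where the $\beta_{ij}\in R$ do not depend on $a$, and $\beta_{i,n_i}=\alpha_{i,n_i}\gamma'(x_i)^{n_i-1}\neq0$. So $\xi$ is local, with the same orders as $\chi$, and $f_\xi=\prod_i(t-y_i)^{m_i+1}\in R[t]$.

\emph{Step 3: $Q_\xi=Q_\chi$.} Let $a\in f_\xi A_R$, and let $b$ be given by \eqref{eq:change}. Since $t-x_i$ divides $\gamma-y_i$ in $A[[\eps]]$, we have $b\del\in\p_\chi[[\eps]]$. Since $a(y_i)=0$, differentiating \eqref{eq:change} gives $b'(x_i)=a'(y_i)$. Thus $\lambda_\chi(b\del)=\lambda_\xi(a\del)$ by \eqref{eq:pol}. The vector $v=E^{-1}1_\chi\in M'_\chi[[\eps]]$ therefore satisfies
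\begin{equation}\label{eq:eigen}
(a\del)v=E^{-1}(b\del)1_\chi=\lambda_\xi(a\del)\,v\qquad(a\in f_\xi A_R).
\end{equation}

Let $L\subseteq M'_\chi[[\eps]]$ be the submodule generated by $v$ under $R$ and $\g$. By \eqref{eq:complement}, \eqref{eq:eigen} and the PBW theorem, $L$ is spanned over $R$ by the vectors $w^\nu v$ with $\nu\in\NN^d$. Their constant terms $w^\nu1_\chi$ form a basis of $M'_\chi$. So they are linearly independent over $R$, as one sees by taking the terms of lowest degree in $\eps$ in a relation. By \eqref{eq:eigen} there is a homomorphism $M'_\xi\to F\otimes_RL$ with $1_\xi\mapsto v$, and it takes a basis to a basis. As $L$ is free over $R$, we conclude that $Q_\xi=\Ann_{\Ua(\g)}L$.

The inclusion $L\subseteq M'_\chi[[\eps]]$ shows that $Q_\chi$ kills $L$. Conversely, taking constant terms is a surjection of $\g$-modules $L\to M'_\chi$, so whatever kills $L$ lies in $Q_\chi$. Hence $Q_\xi=Q_\chi$.
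\end{proof}

\begin{theorem}\label{thm:core}
Let $\chi,\eta\in\g^*$ with $P(\chi)=P(\eta)$. If $\chi$ is local, then $\eta$ is local and $Q_\chi=Q_\eta$.
\end{theorem}

\begin{proof}
Let $P=P(\chi)$, and let $\xi:\g\to F$ be given by Proposition~\ref{prop:generic}.

Locality of $\eta$ follows from Kronecker's rank criterion, as follows. The form $(a,b)\mapsto\xi(ab\del)$ on $A_F$ has $f_\xi^2A_F$ in its radical, so its rank is at most $k=2\deg f_\xi$. Hence, for all $a_0,\dots,a_k,b_0,\dots,b_k\in A$, the determinant $\det(a_ib_j\del)\in\Sa(\g)$ lies in $\ker\ev_\xi=P\subseteq\m_\eta$. So the form $(a,b)\mapsto\eta(ab\del)$ on $A$ has rank at most $k$, and its radical is a nonzero ideal $I$ of $A$. Then $\eta(I\del)=0$, and $\eta$ is local by the Chinese remainder theorem.

Now let $\zeta:\g\to F'$ be given by Proposition~\ref{prop:generic} for $\eta$. The maps $\ev_\xi$ and $\ev_\zeta$ both have kernel $P$, so they embed the field $K=\Frac(\Sa(\g)/P)$ in $F$ and in $F'$. Let $F''$ be the quotient of $F\otimes_KF'$ by a maximal ideal. This field contains $F$ and $F'$, and $\xi=\zeta$ as maps $\g\to F''$. By Remark~\ref{rem:extension},
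\[
Q_\chi=Q_\xi=Q_\zeta=Q_\eta.\qedhere
\]
\end{proof}

\subsection{The Dixmier map}\label{subsec:dixmier}

It remains to treat $\Vir$ and the functions that are not local. For $\chi\in\Vir^*$, equation \eqref{eq:core} gives $z-\chi(z)\in P(\chi)$, so $P(\chi)$ determines $\chi(z)$. If $\chi(z)=0$, then $\chi=\bar\chi\circ\Gamma$ for some $\bar\chi\in W^*$. In this case \eqref{eq:core} and Definition~\ref{def:rep} give
\begin{equation}\label{eq:vir}
P(\chi)=\Gamma^{-1}(P(\bar\chi)),\qquad Q_\chi=\Gamma^{-1}(Q_{\bar\chi}).
\end{equation}
Since $\Gamma$ is surjective, Theorems~\ref{thm:primitive} and~\ref{thm:core} carry over from $W$ to $\Vir$. This completes the proof of Theorem~\ref{thm:local}.

\begin{theorem}\label{thm:dixmier}
Let $\g$ be $W$ or $\Vir$. Then $Q_\chi$ is primitive for every $\chi\in\g^*$, and
\[
\widetilde{\Dx}^\g:\Pprim\Sa(\g)\to\Prim\Ua(\g),\qquad P(\chi)\mapsto Q_\chi,
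\]
is well defined.
\end{theorem}

\begin{proof}
Put $z=0$ if $\g=W$. If $\chi$ is local, then $Q_\chi$ is primitive by Theorem~\ref{thm:local}(1). If not, then $Q_\chi=(z-\chi(z))$ is primitive by Theorem~\ref{thm:verma}.

Suppose that $P(\chi)=P(\eta)$. If either function is local, then $Q_\chi=Q_\eta$ by Theorem~\ref{thm:local}(3). If neither is, then $\chi(z)=\eta(z)$, and both annihilators equal $(z-\chi(z))$.
\end{proof}

\begin{remark}
For $\Wone$, the map of \cite{Pha25} sends every function that is not local to the zero ideal. Theorem~\ref{thm:local} shows that this map also factors through $\Pprim\Sa(\Wone)$, and that its values at local functions are primitive. Primitivity of the zero ideal of $\Ua(\Wone)$ is a separate assertion, which \cite{Pha25} quotes from \cite[Theorem~1.4]{IS}. That theorem is stated for the central quotients of $\Ua(\Vir)$, and we neither prove nor use its analogue for $\Wone$.
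\end{remark}

\end{document}
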